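\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Ordering a gradual vaccine rollout]{Ordering a gradual vaccine rollout to minimize the total harm caused by an epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Kermack--McKendrick epidemic among $n$ groups with separable mixing, in which vaccine doses arrive gradually and must be divided among the groups.
We show that if the more exposed groups also have the larger ratio of infectivity to harm, then every optimal allocation is a nested queue: line up the first group, and insert each further group into the line as one unbroken block.
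The optimal control therefore has at most $2n-1$ phases and is determined by $n-1$ numbers, whatever the supply curve, generation time and vaccine efficacy.
We end with examples showing that this bound is attained, and that no bound holds if either hypothesis on the population is dropped.
\end{abstract}
\maketitle

\section{Introduction}

The model of Kermack and McKendrick describes an outbreak through its cumulative force of infection $\theta(t)$ (see~\cite{KM27,BDG12}).
We use the version with $n$ groups and separable mixing.
Group $k$ has $N_k>0$ members, who are initially susceptible, and three positive parameters.
Its \emph{exposure} $a_k$ is such that an unvaccinated member escapes infection until time $t$ with probability $e^{-a_k\theta(t)}$.
Its \emph{infectivity} $b_k$ is the total contribution of one case to $\theta$.
Its \emph{harm} $d_k$ is the cost of one case, for instance the probability of death.
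If $Z_k(t)$ members of group $k$ have been infected by time $t$, then
\begin{equation}\label{e:theta}
  \theta(t)=\theta_0(t)+\int_0^t A(t-s)\sum_{k=1}^n b_kZ_k(s)\,ds\,.
\end{equation}
Here $A$ is the probability density of the generation time, which we take to be positive almost everywhere.
The function $\theta_0$ accounts for the initial cases; it is continuous, bounded and strictly increasing, with $\theta_0(0)=0$.
The SIR model is the case $A(t)=e^{-t}$, $\theta_0(t)=\lambda_0(1-e^{-t})$, and the SEIR model corresponds to another choice of $A$ and $\theta_0$.

When a vaccine becomes available during an outbreak, doses arrive over a period comparable to the length of the outbreak itself.
A dose can protect a vulnerable person directly, or protect many people indirectly by going to someone who spreads the disease.
The choice between the two has been studied for decades (see for instance~\cite{LAE78,DPV07,ML10,BRK21,BCS21}).
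In its time dependent form it is the following problem.
\begin{quote}\itshape
  Given the dates on which doses arrive, in what order should the population be vaccinated to minimize the total harm?
  Should several groups be served at once, or one at a time?
  How often, and in what pattern, should priority pass from one group to another?
\end{quote}

As in~\cite{PD23a}, we assume that doses are given without testing for past infection.
A dose given to a member of group $k$ takes effect with probability $p_k\in(0,1]$, and then multiplies the recipient's infection rate by $\sigma\in[0,1)$.
The vaccine is \emph{perfect} if $p_k=1$ and $\sigma=0$.
A person vaccinated at time $\tau$ has thus been infected by time $t$ with probability
\begin{equation}\label{e:Phi}
  \Phi_k(t,\tau)=1-(1-p_k)e^{-a_k\theta(t)}-p_ke^{-a_k(\sigma\theta(t)+(1-\sigma)\theta(t\wedge\tau))}\,.
\end{equation}

Let $N=\sum N_k$.
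The \emph{supply} is any nondecreasing, right continuous function $V\colon[0,\infty)\to[0,N]$, giving the number of doses available by time $t$.
We write $v$ for the measure of mass $N$ on $[0,\infty]$ with $v([0,t])=V(t)$.
A \emph{rollout} is a family $m=(m_1,\dots,m_n)$ of nonnegative measures on $[0,\infty]$ such that $m_k$ has mass $N_k$ and $\sum m_k([0,t])\le V(t)$ for all finite $t$.
The measure $m_k$ records when group $k$ is vaccinated, and mass at $\infty$ represents people who never are.
We close~\eqref{e:theta}, and define the total harm, by
\begin{equation}\label{e:Z}
  Z_k(t)=\int\Phi_k(t,\tau)\,m_k(d\tau)\,,\qquad J(m)=\sum_{k=1}^n d_kZ_k(\infty)\,.
\end{equation}
A rollout is \emph{optimal} if it minimizes $J$.

The rollouts that are easiest to carry out are \emph{queues}.
Here one places the population along the line $(0,N)$, with each group occupying finitely many intervals, and vaccinates the person at position $x$ at time
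\[
  T(x)=\inf\{t : V(t)\ge x\}\,.
\]
A maximal interval occupied by one group is a \emph{phase}.
(If a rollout arises from several queues, we count the phases of the one that has fewest.)
A queue is \emph{nested} if it is built as follows.
Line up group $1$.
Then, for $k=2,\dots,n$ in turn, choose $y_k\in[0,N_1+\dots+N_{k-1}]$ and insert all of group $k$ as one block behind the first $y_k$ people in the current line.
Each insertion adds at most two phases.

Finally, write $j\succ k$ if
\begin{equation}\label{e:order}
  a_j\ge a_k\qquad\text{and}\qquad \frac{b_j}{d_j}\ge\frac{b_k}{d_k}\,,
\end{equation}
and at least one inequality is strict.
We call the population \emph{aligned} if the groups are numbered so that $1\succ2\succ\dots\succ n$.
Our main result determines the form of all optimal rollouts in such populations.

\begin{theorem}\label{t:main}
  For every supply an optimal rollout exists, and every optimal rollout $m$ has the following properties.
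  \begin{enumerate}
    \item Doses are used as soon as they arrive: $\sum m_k=v$.
    \item If $j\succ k$, then no point of $\supp m_j$ lies strictly between two points of $\supp m_k$.
    \item If the population is aligned, then $m$ is a nested queue. In particular it has at most $2n-1$ phases, and is determined by $y_2,\dots,y_n$.
  \end{enumerate}
\end{theorem}

\begin{remark*}
  Suppose only that $A\ge0$, that $\theta_0$ is nondecreasing and positive for $t>0$, and that~\eqref{e:order} holds for $j<k$ with ties allowed.
  Then some optimal rollout is still a nested queue.
  This follows by approximating the data and using Lemma~\ref{l:cont} below, since the nested queues form a compact family.
\end{remark*}

Several standard settings are aligned.
One is proportionate mixing ($b_k\propto a_k$) with the aim of minimizing the number of infections ($d_k=1$).
Another is proportionate mixing with any harms for which $d_k/a_k$ does not increase with $a_k$.
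A third is equal exposure, where infectivities and harms may be arbitrary apart from ties.

For two groups, think of group $1$ as the spreaders and group $2$ as the vulnerable.
Theorem~\ref{t:main} says that one should vaccinate some number of spreaders (possibly none, or all), then the vulnerable without interruption, and then the remaining spreaders.
It never pays to pause the vaccination of the vulnerable in order to serve spreaders.
In a mild enough outbreak the proof also identifies the queue.

\begin{corollary}\label{c:list}
  Let $\theta^*$ be the positive root of $z=\theta_0(\infty)+\sum b_kN_k(1-e^{-a_kz})$, which is the final value of $\theta$ without vaccination.
  If the population is aligned and $p_ka_kd_ke^{-a_k\theta^*}$ is strictly decreasing in $k$, then for every supply the only optimal rollout is the priority list $1,2,\dots,n$.
\end{corollary}

For example, take proportionate mixing, $d_k=1$ and equal $p_k$.
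Then vaccinating in order of decreasing activity is optimal whenever at most a fraction $1-1/e$ of the most active group would be infected without the vaccine.
In larger outbreaks this can fail.
Our second result shows that the conclusion of Theorem~\ref{t:main} cannot be sharpened, and that neither alignment nor separability can be dropped.

\begin{theorem}\label{t:sharp}
  Suppose the vaccine is perfect.
  \begin{enumerate}
    \item For every $n\ge2$ there is an aligned SIR epidemic with $b_k=3a_k$, $d_k=1$ and a constant vaccination rate, in which every optimal rollout has exactly $2n-1$ phases.
    \item Fix $a_1>\dots>a_n$, the sizes $N_k$, the functions $A,\theta_0$, and a supply for which $v$ has no atoms. For every nested queue $m^*$ there are harms $d_k$ such that, with $b_k=\epsilon d_k$, the optimal rollouts converge weakly to $m^*$ as $\epsilon\to0$.
    \item For every $M$ there are an SIR epidemic with two groups satisfying $a_1>a_2$, $b_1<b_2$, $d_1=d_2$, and a supply, for which no queue with at most $M$ phases is optimal.
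    \item Fix $R>0$ and $\eta\in(0,1)$. Consider the SIR model with two groups of size $1$, the non-separable transmission matrix $\frac R2\left(\begin{smallmatrix}1+\eta&1-\eta\\1-\eta&1+\eta\end{smallmatrix}\right)$, the supply $V(t)=\min\{t,2\}$, and $\epsilon$ initial cases in each group. For every $M$ and all sufficiently small $\epsilon$, sharing the doses equally leads to fewer infections than any queue with at most $M$ phases.
  \end{enumerate}
\end{theorem}

\subsection*{Discussion and further questions}
The closest results we know are those of Penn and Donnelly, who treat multigroup SIR models with a general contact matrix.
They prove in~\cite{PD23a} that vaccinating at maximal effort is optimal.
Assertion~(1) of Theorem~\ref{t:main} is the counterpart of their result in our model, and the principle is theirs.
It does not say who should receive the doses.
In~\cite{PD23b} they answer that question to leading order in two limits, those of a small vulnerable group and of a small supply.
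Theorem~\ref{t:main} requires separable mixing, but it is exact and involves no small parameter.
We are not aware of an earlier bound on the number of changes of priority in an optimal rollout with a general supply, even for two groups.

More is known when the whole stock is available at the outset.
Almeida, Ducasse and Paparelli~\cite{ADP26} reduce this case to a static problem, in a model where only susceptibles are vaccinated, and solve it for equal exposures and a sufficiently small stock.
Gavish and Katriel~\cite{GK22} show that for an imperfect vaccine and a large reproduction number it is nearly optimal to favor the least exposed.
Delmas, Dronnier and Zitt~\cite{DDZ21} show that equal assortative groups should be vaccinated uniformly in order to minimize the reproduction number.
Assertion~(4) of Theorem~\ref{t:sharp} is a dynamic analogue of this.

Changes of priority have often been observed numerically.
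Matrajt and Longini~\cite{ML10} found that the best allocation moves from high transmission groups to high risk groups as the vaccination date approaches the peak.
Switching during a campaign is reported in~\cite{BCS21,HMV23,FTZ25}.
\smallskip

Our proof shows that an optimal rollout solves a linear transport problem between groups and dates.
The costs in this problem depend on the unknown rollout, but for every rollout their derivatives have monotone ratios.
The exchange inequality we use is the usual monotonicity condition of optimal transport, and the passage from monotone ratios to a single sign change is a standard device of total positivity~\cite{Kar68}.
Nested optimal plans are familiar from McCann's work on concave costs~\cite{McC99}, and insertion of blocks is the construction of the Stirling permutations of~\cite{GS78}.
\smallskip

Several questions remain.
We do not know whether the best $y_2,\dots,y_n$ can be approximated in time polynomial in $n$.
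Our argument does not cover doses reserved for people who test susceptible, or contact rates that vary in time, since it relies on a monotonicity property that these models can lack.
It would also be useful to bound how much is lost by using a nested queue when mixing is only approximately separable.

\subsection*{Plan of this paper}
Section~\ref{s:proof} deduces Theorem~\ref{t:main} and Corollary~\ref{c:list} from three lemmas, whose proofs occupy Section~\ref{s:lemmas}.
Section~\ref{s:examples} constructs the examples of Theorem~\ref{t:sharp}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We give rollouts the topology of weak convergence of measures on the compact space $[0,\infty]$.
Since $V$ is right continuous, the supply constraint is equivalent to $\sum m_k([0,t))\le V(t)$ for all $t$, and this is a closed condition.
Hence the set of rollouts is compact and convex.
We first need to know that $J$ is continuous on it.

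\begin{lemma}\label{l:cont}
  Equations~\eqref{e:theta}--\eqref{e:Z} have a unique continuous solution $\theta$, and it is bounded and strictly increasing.
  Both $\theta$ (in the uniform norm) and $J$ depend continuously on $m$, on $a_k,b_k,d_k$, on $\theta_0$ in the uniform norm, and on $A$ in $L^1$.
  Except for strict monotonicity, all this remains true if we only assume that $b_k\ge0$, that $A\ge0$, and that $\theta_0$ is nondecreasing and positive for $t>0$.
\end{lemma}

The next lemma computes the cost of making someone wait.
The effect on the rest of the population is captured by one nonnegative measure, shared by all groups.

\begin{lemma}\label{l:var}
  For every rollout $m$ there are a finite nonnegative measure $\pi$ on $[0,\infty]$ and continuous functions $C_k$ on $[0,\infty]$ such that, for every rollout $m'$,
  \begin{equation}\label{e:var}
    \frac{d}{ds}\Big|_{s=0^+}J(m+s(m'-m))=\sum_k\int C_k\,d(m_k'-m_k)\,.
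  \end{equation}
  With $\nu_k=d_k\delta_\infty+b_k\pi$, we have $C_k(\tau)=C_k(0)+\int_0^\tau w_k\,d\theta$, where
  \begin{equation}\label{e:w}
    w_k(s)=(1-\sigma)p_ka_k\,e^{-(1-\sigma)a_k\theta(s)}\int_{(s,\infty]}e^{-\sigma a_k\theta(t)}\,\nu_k(dt)>0\,.
  \end{equation}
  Moreover, if $t<\infty$ lies in the support of $\sum m_k$, then $\pi$ gives positive mass to every open subinterval of $(0,t)$.
\end{lemma}

For a perfect vaccine,~\eqref{e:w} reads
\begin{equation}\label{e:wperfect}
  w_k(s)=a_ke^{-a_k\theta(s)}\bigl(d_k+b_k\pi((s,\infty])\bigr)\,.
\end{equation}
This cost falls with time for two reasons: the person may already have been infected, and there is less transmission left to prevent.
If $j\succ k$, both effects act at least as quickly on group $j$ as on group $k$.
The same holds for every vaccine.

\begin{lemma}\label{l:ratio}
  If $j\succ k$, then $w_j/w_k$ is nonincreasing on $[0,\infty)$.
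  It is strictly decreasing on $[0,t)$ for every finite $t$ in the support of $\sum m_i$.
\end{lemma}

We now take these lemmas for granted and prove the main result.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Existence follows from compactness and Lemma~\ref{l:cont}.
  Let $m$ be optimal.
  Then the right side of~\eqref{e:var} is nonnegative for every rollout $m'$.

  To prove~(1), let $\bar m=\sum m_k$ and $T_m(x)=\inf\{t:\bar m([0,t])\ge x\}$, so that $T_m\ge T$.
  Put $\rho_k=(dm_k/d\bar m)\circ T_m$.
  Then $\sum\rho_k=1$ almost everywhere on $(0,N)$, and $m_k$ is the image of $\rho_k\,dx$ under $T_m$.
  Let $m_k'$ be the image of $\rho_k\,dx$ under $T$.
  Since $\sum m'_k=v$, this defines a rollout, and so
  \[
    0\le\sum_k\int_0^N\bigl(C_k(T(x))-C_k(T_m(x))\bigr)\rho_k(x)\,dx\,.
  \]
  Each $C_k$ is strictly increasing.
  Hence $T_m=T$ almost everywhere, and $\bar m=v$.

  To prove~(2), let $D=C_j-C_k$.
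  We claim that
  \begin{equation}\label{e:exchange}
    D(t)\le D(t')\qquad\text{for all } t\in\supp m_j,\ t'\in\supp m_k\,.
  \end{equation}
  Indeed, choose measures $\mu\le m_j$ and $\mu'\le m_k$ of equal positive mass, carried by small neighborhoods of $t$ and $t'$ respectively.
  Replacing $m_j$ by $m_j-\mu+\mu'$ and $m_k$ by $m_k+\mu-\mu'$ gives a rollout, so $\int D\,d\mu\le\int D\,d\mu'$.
  Dividing by the mass and shrinking the neighborhoods gives~\eqref{e:exchange}.

  Now let $j\succ k$, and suppose that $t_1<t_2<t_3$ with $t_1,t_3\in\supp m_k$ and $t_2\in\supp m_j$.
  By~\eqref{e:exchange},
  \[
    \int_{t_1}^{t_2}(w_j-w_k)\,d\theta\le0\le\int_{t_2}^{t_3}(w_j-w_k)\,d\theta\,.
  \]
  Since $t_2$ is finite, Lemma~\ref{l:ratio} shows that $w_j/w_k$ is strictly decreasing on $[t_1,t_2)$.
  The first inequality therefore forces $w_j<w_k$ somewhere in this interval.
  By Lemma~\ref{l:ratio} again, $w_j<w_k$ throughout $(t_2,t_3)$.
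  This contradicts the second inequality, and proves~(2).

  For~(3) we use induction on $n$ to prove the following statement: any measures $m_1,\dots,m_n$ that have the property in~(2) for all $j<k$ form a nested queue for the supply measure $\sum m_k$.
  The case $n=1$ is trivial.
  For $n>1$, the first $n-1$ groups form a nested queue for $v'=m_1+\dots+m_{n-1}$.
  Let $s_0$ and $s_1$ be the least and greatest points of $\supp m_n$.
  Then $v'((s_0,s_1))=0$.
  Thus, in this queue, the first $y_n=v'([0,s_0])$ people are vaccinated no later than $s_0$, and the others no earlier than $s_1$.
  Arrange group $n$ in order of vaccination time and insert it at position $y_n$.
  Along the new line the vaccination times are nondecreasing and have distribution $\sum m_k$.
  They therefore agree almost everywhere with the function $T$ associated to this measure, which completes the induction.
\end{proof}

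\begin{proof}[Proof of Corollary~\ref{c:list}]
  Let $m$ be optimal and $j<k$.
  Letting $t\to\infty$ in~\eqref{e:theta} gives $\theta(\infty)\le\theta_0(\infty)+\sum b_iN_i(1-e^{-a_i\theta(\infty)})$, so $\theta(\infty)\le\theta^*$ by concavity.
  By Lemma~\ref{l:ratio}, the ratio $w_j/w_k$ is bounded below by its limit at infinity.
  Using~\eqref{e:w} and~\eqref{e:order} we obtain
  \[
    \frac{w_j}{w_k}\ge
    \frac{p_ja_je^{-a_j\theta(\infty)}\,(d_j+b_j\pi(\{\infty\}))}{p_ka_ke^{-a_k\theta(\infty)}\,(d_k+b_k\pi(\{\infty\}))}
    \ge\frac{p_ja_jd_je^{-a_j\theta^*}}{p_ka_kd_ke^{-a_k\theta^*}}>1\,.
  \]
  Thus $D$ is strictly increasing, and~\eqref{e:exchange} gives $\max\supp m_j\le\min\supp m_k$.
  Together with $\sum m_k=v$, this identifies $m$ as the priority list.
\end{proof}

\section{Proof of Lemmas}\label{s:lemmas}

Let $X=C([0,\infty])$.
For $f\in X$, let $\Phi_k[f]$ be the expression~\eqref{e:Phi} with $f$ in place of $\theta$.
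It is a continuous function on $[0,\infty]^2$.
Define
\[
  Kf(t)=\int_0^tA(t-s)f(s)\,ds\,,\qquad
  \mathcal F(f)=\theta_0+K\sum_kb_k\int\Phi_k[f](\cdot,\tau)\,m_k(d\tau)\,.
\]
Then $K$ is a positive operator on $X$, with $Kf(\infty)=f(\infty)$, and our equation is $\theta=\mathcal F(\theta)$.
The map $\mathcal F\colon X\to X$ is smooth and order preserving, and $\mathcal F(f)(t)$ depends only on the values of $f$ in $[0,t]$.

\begin{proof}[Proof of Lemma~\ref{l:cont}]
  We work under the weaker assumptions.
  The iterates $\mathcal F^i(\theta_0)$ increase with $i$, are nondecreasing in $t$, and are bounded by $\theta_0(\infty)+\sum b_kN_k$.
  Their pointwise limit $\theta$ solves the equation on $[0,\infty)$.
  The function $\theta-\theta_0$ is the convolution of $A$ with a bounded, nonnegative, nondecreasing function, so it is continuous and nondecreasing.
  Hence $\theta$ extends to an element of $X$, and is strictly increasing if $\theta_0$ is.

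  If two continuous solutions agree on $[0,t]$, then their uniform distance on $[0,t+h]$ is at most a constant times $\int_0^hA$ times itself.
  They therefore agree on $[0,t+h]$ for small $h$, and uniqueness follows.

  Continuity on the infinite time interval requires a stability estimate.
  Let $L=D\mathcal F(\theta)$, which is a positive operator, and let $R=\sum a_kb_kN_k$.
  Differentiating~\eqref{e:Phi} and using $xe^{-x}\le1-e^{-x}$ gives
  \[
    (L1)(t)\le R\int_0^tA\,,\qquad L\theta\le\theta-\theta_0\,.
  \]
  Choose $t_0>0$ with $R\int_0^{t_0}A\le1/2$, and then $\delta>0$ with $\delta R\le\theta_0(t_0)$.
  Set $u=\theta+\delta$.
  For $t\le t_0$ we have $Lu\le\theta+\delta/2$, and for $t\ge t_0$ we have $Lu\le\theta$.
  In either case
  \begin{equation}\label{e:stable}
    Lu\le u-\frac\delta2\,.
  \end{equation}
  Since $\mathcal F(\theta\pm su)=\theta\pm sLu+O(s^2)$, all small $s>0$ satisfy
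  \[
    \mathcal F(\theta+su)\le\theta+su-\frac{s\delta}4\,,\qquad
    \mathcal F(\theta-su)\ge\theta-su+\frac{s\delta}4\,.
  \]

  Fix such an $s$, and take a sequence of rollouts and data converging to the given ones, with maps $\mathcal F_i$ and solutions $\theta_i$.
  For each fixed $f$ we have $\mathcal F_i(f)\to\mathcal F(f)$ uniformly, because the functions $\Phi_k[f](t,\cdot)$ are equicontinuous.
  Thus, for large $i$,
  \[
    \mathcal F_i(\theta+su)<\theta+su\,,\qquad \mathcal F_i(\theta-su)>\theta-su\,.
  \]
  The inequality $|\theta_i-\theta|<su$ holds at $t=0$.
  Suppose it first fails at a finite time $t$.
  Then $\theta-su\le\theta_i\le\theta+su$ on $[0,t]$, and applying $\mathcal F_i$ shows that both inequalities are strict at $t$, a contradiction.
  Hence $\theta_i\to\theta$ uniformly, and the continuity of $J$ follows from~\eqref{e:Z}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:var}]
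  By~\eqref{e:stable} we have $Lu\le\rho u$ for some $\rho<1$.
  Since $L$ is positive and $u\ge\delta$, this gives $\|L^i\|\le\rho^i\|u\|/\delta$.
  So $(1-L)^{-1}=\sum_{i\ge0}L^i$ is a bounded positive operator.
  Let $\ell$ be the derivative at $\theta$ of the functional
  \[
    f\mapsto\sum_kd_k\int\Phi_k[f](\infty,\tau)\,m_k(d\tau)\,.
  \]
  Then $\ell$ is positive, and so is
  \begin{equation}\label{e:pi}
    \pi=\ell\,(1-L)^{-1}K\,.
  \end{equation}
  By the Riesz representation theorem, $\pi$ is a finite nonnegative measure on $[0,\infty]$.

  Let $\xi=m'-m$.
  By the implicit function theorem and uniqueness, the solution corresponding to $m+s\xi$ is differentiable at $s=0$ as an element of $X$, with derivative
  \[
    \dot\theta=(1-L)^{-1}K\sum_kb_k\int\Phi_k(\cdot,\tau)\,\xi_k(d\tau)\,.
  \]
  The derivative of $J$ is $\sum d_k\int\Phi_k(\infty,\tau)\,\xi_k(d\tau)+\ell\dot\theta$.
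  This is~\eqref{e:var}, with
  \[
    C_k(\tau)=\int_{[0,\infty]}\Phi_k(t,\tau)\,\nu_k(dt)\,.
  \]
  From~\eqref{e:Phi},
  \[
    \Phi_k(t,\tau)-\Phi_k(t,0)=(1-\sigma)p_ka_k\,e^{-\sigma a_k\theta(t)}\int_0^\tau\mathbf 1_{\{s<t\}}\,e^{-(1-\sigma)a_k\theta(s)}\,d\theta(s)\,.
  \]
  Integrating against $\nu_k$ and using Fubini's theorem gives~\eqref{e:w}.
  The atom of $\nu_k$ at $\infty$ ensures that $w_k>0$.

  For the last assertion, let $\gamma=(1-\sigma)\min_kd_kp_ka_ke^{-a_k\theta(\infty)}$ and $\bar m=\sum m_k$.
  For $f\ge0$ we have $\ell f\ge\gamma\int f\,d\bar m$, and therefore
  \[
    \pi(f)\ge\ell Kf\ge\gamma\int Kf\,d\bar m\,.
  \]
  If $f$ is nonzero and compactly supported in $(0,t)$, then $Kf(t)>0$ because $A>0$.
  As $Kf$ is continuous and $t\in\supp\bar m$, we conclude that $\pi(f)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ratio}]
  The density $d\nu_j/d\nu_k$ equals $b_j/b_k$ on $[0,\infty)$.
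  At $\infty$ it equals
  \[
    \frac{d_j+b_j\pi(\{\infty\})}{d_k+b_k\pi(\{\infty\})}\,,
  \]
  which is at most $b_j/b_k$ by~\eqref{e:order}, and is strictly smaller if $b_j/d_j>b_k/d_k$.
  Hence
  \[
    g(t)=e^{-\sigma(a_j-a_k)\theta(t)}\,\frac{d\nu_j}{d\nu_k}(t)
  \]
  is nonincreasing on $[0,\infty]$.
  Let $\bar g(s)$ be the average of $g$ over $(s,\infty]$ with respect to the measure $e^{-\sigma a_k\theta}\nu_k$.
  By~\eqref{e:w},
  \[
    \frac{w_j(s)}{w_k(s)}=\frac{p_ja_j}{p_ka_k}\,e^{-(1-\sigma)(a_j-a_k)\theta(s)}\,\bar g(s)\,.
  \]
  For $s<s'$, the number $\bar g(s)$ is a weighted average of $\bar g(s')$ and of the values of $g$ on $(s,s']$.
  These values are at least $g(s')\ge\bar g(s')$, so $\bar g$ is nonincreasing.
  This proves the first assertion, and also the second when $a_j>a_k$.

  If $a_j=a_k$, then $b_j/d_j>b_k/d_k$.
  In this case $g=b_j/b_k$ at finite times, while $\bar g(s')<b_j/b_k$ because of the atom at $\infty$.
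  So $\bar g(s)>\bar g(s')$ whenever $\pi((s,s'])>0$.
  By Lemma~\ref{l:var}, this holds for all $s<s'<t$.
\end{proof}

\section{Examples}\label{s:examples}

We finish by proving Theorem~\ref{t:sharp}.
Throughout this section the vaccine is perfect.
A queue depends continuously on the endpoints of its phases, so the queues with at most $M$ phases form a compact set of rollouts.

The first and third examples are perturbations of a homogeneous SIR epidemic.
Fix $R$, $\lambda_0$ and the supply.
When $a_k=d_k=1$ and $b_k=R$ for all $k$, all rollouts with $\sum m_k=v$ lead to the same $\theta$, $L$, $\ell$ and $\pi$, and to the same harm $J_0$.
These do not depend on how $N$ is divided into groups.
Put
\[
  c(t)=1+R\,\pi((t,\infty])\,,
\]
and note that $c$ is nonincreasing and at least $1$.

\begin{lemma}\label{l:near}
  Let $a_k=1+\epsilon\alpha_k$, $b_k=R(1+\epsilon\beta_k)$ and $d_k=1$.
  Using the unperturbed $\theta$ and $c$, define
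  \[
    h_k(\tau)=\int_0^\tau e^{-\theta}\bigl(\alpha_k(1-\theta)c+\beta_k(c-1)\bigr)\,d\theta\,.
  \]
  Suppose that $\sum\int h_k\,dm_k$ has a unique minimizer $m^*$ among the rollouts with $\sum m_k=v$, and that $m^*$ is not a queue with at most $M$ phases.
  Then, for all small $\epsilon>0$, no optimal rollout is a queue with at most $M$ phases.
\end{lemma}

\begin{proof}
  Consider rollouts with $\sum m_k=v$.
  The map $\mathcal F$ is smooth in $(\epsilon,f)$, with local bounds on its derivatives that are uniform in $m$.
  At $\epsilon=0$ it does not depend on $m$, and $1-L$ is invertible.
  The implicit function theorem therefore applies uniformly in $m$.
  As in the proof of Lemma~\ref{l:var}, the derivative of $J$ at $\epsilon=0$ is $\sum\int\partial_\epsilon C_k\,dm_k$, where $\theta$ and $\pi$ are held fixed in $C_k$.
  Since $C_k(0)=0$ for a perfect vaccine,~\eqref{e:wperfect} gives $\partial_\epsilon C_k=h_k$.
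  Hence, uniformly in $m$,
  \[
    J(m)=J_0+\epsilon\sum_k\int h_k\,dm_k+O(\epsilon^2)\,.
  \]
  By assertion~(1) of Theorem~\ref{t:main}, the optimal rollouts satisfy $\sum m_k=v$.
  They consequently converge to $m^*$ as $\epsilon\to0^+$, and eventually avoid any compact set that does not contain $m^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\,(1)]
  Take $N=1$, $R=3$, any $\lambda_0>0$, and $V(t)=\min\{t/T_0,1\}$.
  As $T_0\to\infty$ we have $v\to\delta_\infty$, so by Lemma~\ref{l:cont} the function $\theta$ converges uniformly to the solution without vaccination.
  The final value of that solution exceeds $2$, because $3(1-e^{-2})>2$.
  We may thus fix $T_0$ with $\theta(T_0)>2$.

  Choose $\alpha_k=\beta_k=n-k$.
  Then $h_k=(n-k)h$, where
  \[
    h(\tau)=\int_0^\tau e^{-\theta}c\,\Bigl(2-\theta-\frac1c\Bigr)\,d\theta\,.
  \]
  The last factor is strictly decreasing, positive when $\theta<1$, and negative when $\theta\ge2$.
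  So $h$ rises strictly to a maximum inside $(0,T_0)$, and then falls strictly.
  Choose levels
  \[
    \max\{h(0),h(T_0)\}<l_1<\dots<l_{n-1}<\max h\,,
  \]
  and put $l_0=-\infty$, $l_n=\infty$.
  Let $E_k=\{\tau\in[0,T_0]:l_{k-1}<h(\tau)\le l_k\}$ and $N_k=v(E_k)$.
  We have
  \[
    \sum_k\int h_k\,dm_k=\sum_{k=1}^{n-1}\int h\,d(m_1+\dots+m_k)\,,
  \]
  and the $k$th term on the right is minimized exactly when $m_1+\dots+m_k$ is the restriction of $v$ to $\{h\le l_k\}$.
  The unique minimizer is therefore $m_k^*=v|_{E_k}$, which is a queue with phases $1,2,\dots,n,\dots,2,1$.
  By Lemma~\ref{l:near}, for small $\epsilon$ no optimal rollout has fewer than $2n-1$ phases.
  The population is aligned, so by Theorem~\ref{t:main} each has exactly $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\,(2)]
  When $\epsilon=0$ we have $\theta=\theta_0$, and we use $z=\theta_0(\tau)$ as the time variable.
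  As $v$ has no atoms, $m^*$ is described by a partition of $[0,\theta_0(\infty)]$ into nondegenerate intervals, labelled in the same order as its phases.
  We claim there are functions $\phi_k(z)=c_k-d_ke^{-a_kz}$, with $d_k>0$, such that $\phi_k$ is strictly the smallest in the interior of each interval labelled $k$.

  For $n=1$ this is clear.
  For $n>1$, give the single interval $[z_0,z_1]$ labelled $n$ to a neighboring interval, and choose $\phi_1,\dots,\phi_{n-1}$ by induction.
  Their minimum $\phi$ is strictly increasing.
  So there are $c_n$ and $d_n>0$ for which $\phi_n=\phi$ at both $z_0$ and $z_1$.
  For $j<n$ we have $a_j>a_n$, and hence $\phi_j-\phi_n$ is strictly increasing and then strictly decreasing on $\mathbb R$.
  It is nonnegative at $z_0$ and $z_1$, so it is positive between them.
  For an index $j$ with $\phi_j(z_0)=\phi(z_0)$ it vanishes at $z_0$, so it is negative to the left of $z_0$.
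  Thus $\phi<\phi_n$ to the left of $z_0$, and in the same way to the right of $z_1$.
  This proves the claim.

  At $\epsilon=0$, the harm $J(m)$ differs from $\sum\int\phi_k\circ\theta_0\,dm_k$ by a constant.
  So $m^*$ is its unique minimizer among the rollouts with $\sum m_k=v$.
  For $\epsilon>0$ the optimal rollouts lie in this compact set, and Lemma~\ref{l:cont} shows that they converge to $m^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\,(3)]
  We first find a differential equation for $c$, and then choose the supply so that its solution oscillates in a prescribed way.
  Suppose that $v$ is supported in a bounded interval $[0,t_1]$, has an atom of mass $1$ at $t_1$, and has a piecewise smooth density elsewhere.
  Let $x(t)=N-V(t)$ and $\Lambda=\partial_t\theta$.
  Differentiating~\eqref{e:theta} gives
  \begin{equation}\label{e:Lambda}
    \partial_t\Lambda=(Rxe^{-\theta}-1)\Lambda\,,\qquad\Lambda(0)=\lambda_0\,.
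  \end{equation}
  Let $\mu=\ell(1-L)^{-1}$, so that $\pi=\mu K$ and $\mu=\ell+\mu L$.
  In the present case
  \[
    \ell f=\int e^{-\theta}f\,dv\,,\qquad
    \mu Lf=R\iint(e^{-\theta}f)(t\wedge\tau)\,\pi(dt)\,v(d\tau)\,.
  \]
  Hence $\mu$ is supported in $[0,t_1]$, and $\pi$ has the density $q(t)=\int_{[t,\infty)}e^{t-s}\mu(ds)$.
  Splitting the double integral according to whether $t>\tau$ gives
  \[
    \mu=e^{-\theta}(c\,dv+Rxq\,dt)\,.
  \]
  Since $dq=q\,dt-\mu$, equation~\eqref{e:Lambda} implies $d(\Lambda q)=-\Lambda e^{-\theta}c\,dv$.
  We also have $\partial_tc=-Rq$, $c(t_1)=1$ and $q(t_1^-)=e^{-\theta(t_1)}$.

  Now use $z=\theta(t)$ as the variable, write primes for derivatives in $z$, and let $z_1=\theta(t_1)$.
  For $z<z_1$ these relations become
  \begin{equation}\label{e:design}
    \Lambda'=Rxe^{-z}-1\,,\qquad \Lambda c''+2\Lambda'c'=-Re^{-z}c\,x'\,,
  \end{equation}
  with $c(z_1)=1$ and $c'(z_1^-)=-Re^{-z_1}/\Lambda(z_1)$.

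  Take $R=2$ and $z_1=1$.
  The function $\Lambda_*(z)=1+2(1-e^{-z})-z$ solves the first equation with $x=1$.
  It is positive on $[0,1]$, and $\Lambda_*'(1)<0$.
  Let $\kappa=e\Lambda_*(1)/2$.
  For small $r>0$, choose a smooth function $g$, compactly supported in $(1-r,1)$, that changes sign more than $M$ times and has small $C^3$ norm.
  On $[1-r,1]$ define
  \[
    \tilde c(z)=\frac{\kappa-e^zg'(z)}{z-1+\kappa}\,.
  \]
  Then $\tilde c>0$ and $\tilde c'<0<\tilde c''$.
  Also $\tilde c(1)=1$ and $\tilde c'(1)=-2e^{-1}/\Lambda_*(1)$.

  With $\tilde c$ in place of $c$, regard~\eqref{e:design} as a system for $(\Lambda,x)$.
  Solve it backwards on $[1-r,1]$, starting from $(\Lambda_*(1),1)$.
  If $r$ and $g$ are small then $\Lambda'<0<\Lambda$ on this interval, and the second equation gives $x'<0$.
  Extend $x$ by a constant to $[0,1-r]$, and extend $\Lambda$ by the first equation.
  Then $\Lambda$ is uniformly close to $\Lambda_*$, and so is positive.
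  Define
  \[
    t(z)=\int_0^z\frac{d\zeta}{\Lambda(\zeta)}\,,\qquad t_1=t(1)\,,\qquad \lambda_0=\Lambda(0)\,,\qquad N=x(0)\,.
  \]
  Let $V(t(z))=N-x(z)$ for $z<1$, and $V=N$ from time $t_1$ on.
  For this supply,~\eqref{e:Lambda} shows that $\theta(t(z))=z$.
  On $[1-r,1]$ the functions $c$ and $\tilde c$ solve the same linear second order equation with the same terminal data, so they are equal.

  Finally take $\alpha_1=1$, $\beta_1=-\kappa$ and $\alpha_2=\beta_2=0$.
  On $[1-r,1]$,
  \[
    h_1'=e^{-z}\bigl(\kappa-(z-1+\kappa)c\bigr)=g'\,.
  \]
  Thus $h_1-g$ is constant on the support of $v$, while $h_2=0$.
  Let $N_1=v(\{g<0\})$ and $N_2=N-N_1$.
  The unique minimizer in Lemma~\ref{l:near} then has $m_1^*=v|_{\{g<0\}}$.
  Since $v$ has a positive density for $1-r<z<1$, this rollout alternates between the groups more than $M$ times.
  Lemma~\ref{l:near} completes the proof.
\end{proof}

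\begin{proof}[Proof of Theorem~\ref{t:sharp}\,(4)]
  Let $x_k(t)=1-m_k([0,t])$.
  The model is
  \[
    \partial_t\theta_k=\frac R2\bigl((1+\eta)I_k+(1-\eta)I_{3-k}\bigr)\,,\qquad
    \partial_tI_k=x_ke^{-\theta_k}\partial_t\theta_k-I_k\,,
  \]
  with $\theta_k(0)=0$ and $I_k(0)=\epsilon$.
  The number of new infections is $\int_0^\infty(I_1+I_2)\,dt-2\epsilon$.
  We consider rollouts with $m_1+m_2=v$, for which $x_k=0$ after time $2$.
  As $\epsilon\to0$, the functions $I_k/\epsilon$ converge in $L^1(0,\infty)$, uniformly over these rollouts, to the solution of the linear system in which $e^{-\theta_k}$ is replaced by $1$.
  The integral of this solution depends continuously on $m$.
  No queue shares the doses equally at all times.
  By compactness it therefore suffices to show that, for the linear system, equal sharing is the unique minimizer.

  Write $x_1=x+y$ and $x_2=x-y$, so that $x$ is fixed by the supply and equal sharing means $y\equiv0$.
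  Let $I=I_1+I_2$ and $r=(I_1-I_2)/I\in[-1,1]$.
  The linear system gives
  \[
    \partial_t\log I=R(x+\eta yr)-1\,,\qquad
    \partial_tr=R\bigl(y(1-\eta r^2)-(1-\eta)xr\bigr)\,.
  \]
  Eliminating $y$, we find
  \[
    \partial_t\log\Bigl(I\sqrt{1-\eta r^2}\Bigr)=Rx-1+\frac{R\eta(1-\eta)xr^2}{1-\eta r^2}\ge Rx-1\,.
  \]
  Since $r(0)=0$, it follows that $I(t)\ge I(0)\exp\int_0^t(Rx-1)\,ds$, with strict inequality wherever $r\ne0$.
  Equality holds for all $t$ exactly when $r\equiv0$, that is, when $y\equiv0$.
\end{proof}

\begin{thebibliography}{BDG+12}

\bibitem[ADP26]{ADP26}
L.~Almeida, R.~Ducasse and E.~Paparelli.
Optimizing vaccine allocation in an age-structured SIR model.
arXiv:2605.18256, 2026.

\bibitem[BCS21]{BCS21}
J.~H. Buckner, G.~Chowell and M.~R. Springborn.
Dynamic prioritization of COVID-19 vaccines when social distancing is limited for essential workers.
\emph{Proc. Natl. Acad. Sci. USA} 118, 2021.

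\bibitem[BDG+12]{BDG12}
D.~Breda, O.~Diekmann, W.~F. de~Graaf, A.~Pugliese and R.~Vermiglio.
On the formulation of epidemic models (an appraisal of Kermack and McKendrick).
\emph{J. Biol. Dyn.} 6 (suppl.~2):103--117, 2012.

\bibitem[BRK+21]{BRK21}
K.~M. Bubar et al.
Model-informed COVID-19 vaccine prioritization strategies by age and serostatus.
\emph{Science} 371:916--921, 2021.

\bibitem[DDZ21]{DDZ21}
J.-F. Delmas, D.~Dronnier and P.-A. Zitt.
Optimal vaccination: various (counter) intuitive examples.
arXiv:2112.08756, 2021.

\bibitem[DPV+07]{DPV07}
J.~Dushoff et al.
Vaccinating to protect a vulnerable subpopulation.
\emph{PLoS Med.} 4:e174, 2007.

\bibitem[FTZ25]{FTZ25}
M.~Feng, L.~Tian and C.~Zhou.
Dynamic vaccine prioritization via non-Markovian final-state optimization.
arXiv:2511.07200, 2025.

\bibitem[GK22]{GK22}
N.~Gavish and G.~Katriel.
Optimal vaccination at high reproductive numbers: sharp transitions and counter-intuitive allocations.
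arXiv:2202.03909, 2022.

\bibitem[GS78]{GS78}
I.~Gessel and R.~P. Stanley.
Stirling polynomials.
\emph{J. Combin. Theory Ser. A} 24:24--33, 1978.

\bibitem[HMV23]{HMV23}
A.~Holleran, S.~E. Martonosi and M.~Veatch.
International vaccine allocation: an optimization framework.
arXiv:2303.05917, 2023.

\bibitem[Kar68]{Kar68}
S.~Karlin.
\emph{Total Positivity}, Vol.~I.
Stanford University Press, 1968.

\bibitem[KM27]{KM27}
W.~O. Kermack and A.~G. McKendrick.
A contribution to the mathematical theory of epidemics.
\emph{Proc. Roy. Soc. London Ser. A} 115:700--721, 1927.

\bibitem[LAE78]{LAE78}
I.~M. Longini, E.~Ackerman and L.~R. Elveback.
An optimization model for influenza A epidemics.
\emph{Math. Biosci.} 38:141--157, 1978.

\bibitem[McC99]{McC99}
R.~J. McCann.
Exact solutions to the transportation problem on the line.
\emph{Proc. Roy. Soc. London Ser. A} 455:1341--1380, 1999.

\bibitem[ML10]{ML10}
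L.~Matrajt and I.~M. Longini.
Optimizing vaccine allocation at different points in time during an epidemic.
\emph{PLoS ONE} 5:e13767, 2010.

\bibitem[PD23a]{PD23a}
M.~J. Penn and C.~A. Donnelly.
Optimality of maximal-effort vaccination.
\emph{Bull. Math. Biol.} 85, 2023.

\bibitem[PD23b]{PD23b}
M.~J. Penn and C.~A. Donnelly.
Asymptotic analysis of optimal vaccination policies.
\emph{Bull. Math. Biol.} 85, 2023.

\end{thebibliography}
\end{document}
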